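\documentclass[12pt]{scrarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Corollary*}{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\KI}{K_\infty}
\newcommand{\uM}{\underline{M}}
\newcommand{\bbone}{\mathds{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cb}{\overline{C}}
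\newcommand{\Ut}{\widetilde{U}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\numberwithin{equation}{section}

\title{Anderson $t$-motives in the critical strip: their regulators and a Birch--Swinnerton-Dyer rank formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

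\begin{abstract}{\textbf{Abstract:}}
Gazda and Maurischat related the order of vanishing of the $L$-series of a Carlitz twist to its class module, and asked for the rank of the regulator of a general $t$-motive. We treat both questions for non-effective $t$-motives, including those whose Euler product diverges. For a simple $t$-motive we prove an exact formula for the order of vanishing. Its terms are a Selmer space of rational differential forms, computable by linear algebra, and the trivial zeros coming from Hodge classes at infinity. We also determine the rank of the regulator. Neither purity nor uniformizability is needed for the formula, and its hypotheses hold automatically when the rank is smaller than the characteristic. The main point is that an analytic eigenform of the Cartier operator which is orthogonal to the Hodge classes is rational. We deduce this from difference Galois theory and Mahler's method.
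\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}
\subsection*{Motivations}
Let $\bF$ be a field with $q$ elements and of characteristic $p$. The base field is $K=\bF(\theta)$, with completion $\KI=\bF\ls{1/\theta}$. The coefficient field is $k=\bF(t)$, with completion $E=\bF\ls{1/t}$ and $|t|=q$. We write $j=\theta-t$ and $x^{(i)}(\theta)=x(\theta^{q^i})$.

A $t$-motive $\uM$ of rank $r$ over $K$ has a \emph{maximal model}, which is free over $\bF[t,\theta]$ (see \cite{gazda1} and \cite[\S 1]{CG}). In a basis of this model, its Frobenius reads
\[
\tau x=\Phi x^{(1)},\qquad \Phi\in\Mat_r(\bF[t,\theta][j^{-1}]),\qquad \det\Phi\in K^\times\cdot j^{d}.
\]
The integer $d$ is the sum of the weights of $\uM$. We denote by $a\geq 0$ the order of the pole of $\Phi$ at $\theta=t$, so that $\uM$ is \emph{effective} when $a=0$. The \emph{$L$-series of $\uM$} is the product over the primes of $\bF[\theta]$
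\[
L(\uM,T)=\prod_{\mathfrak p}\operatorname{det}_k\left(1-T\tau\mid (k[\theta]/\mathfrak p)^r\right)^{-1}\in k\ps{T}.
\]
It is an entire function over $E$, and $T=1$ plays the role of $s=0$. For the Carlitz twist $\underline{A}(n)$, where $\Phi=(t-\theta)^{-n}$, its value at $T=1$ is Carlitz's zeta value at $n$.

For a motive $M$ over $\mathbb Q$, the conjectures of Birch--Swinnerton-Dyer and of Beilinson predict the order of $L(M,s)$ at $s=0$ in terms of the motivic cohomology of $M^\vee(1)$. For $t$-motives, the order at $T=1$ is understood in two situations.
\begin{enumerate}[label=$-$]
\item If $\uM$ is effective, then by Anderson's trace formula \cite{anderson} the $L$-series is the characteristic polynomial of an explicit matrix over $\bF[t]$.
\item If the weights of $\uM$ are negative, the Euler product converges at $T=1$. This is the range of the class formulas of \cite{taelman,ANT,CGL}. In the revised version of \cite{gazda2}, Gazda proves that in this range the $E$-linearized regulator $\Reg(\uM)$ of a rigid analytically trivial $\uM$ is bijective.
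\end{enumerate}
Every Carlitz twist belongs to one of these two families. Gazda and Maurischat \cite{GM} showed that the order of $L(\underline{A}(n),T)$ at $T=1$ is the rank of the class module $\Cl(\underline{A}(n))$, and asked what the rank of $\Reg(\uM)$ should be in general.\footnote{The drop in rank found in \cite{GM} for $p\mid n$ concerns a matrix whose scalars act through $\theta$. Here, as in the revised version of \cite{gazda2}, scalars act through $t$, and $\Reg(\underline{A}(n))$ is then bijective for all $n>0$.}

In higher rank a \emph{critical strip} opens between the two families. It contains the adjoint motives of Drinfeld modules, and suitable twists of their symmetric powers and tensor products. There the Euler product diverges, the value $L(\uM,1)$ is an infinite series, and it may vanish (Example \ref{ex:vanishing}). Trace formulas, as in the work of V.~Lafforgue \cite{lafforgue}, relate such values to extension groups, and one finds that algebraic classes force zeros. As in the Birch--Swinnerton-Dyer conjecture over function fields, the difficulty lies in the converse, which asks to produce an algebraic class from a zero. This converse is the subject of the present paper.

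\subsection*{Results}
Let $\psi$ be the Cartier operator in the variable $\theta$. It is linear over the coefficients, and is characterized by $\psi(\sum_{i=0}^{q-1}\theta^ig_i^{(1)})=g_{q-1}$. On row vectors $f$ we set
\[
\kappa f=\psi(f\Phi).
\]

\begin{Definition}
The \emph{Selmer space} $\Sel(\uM)$ is the $k$-vector space of rows $f\in k(\theta)^r$ whose finite poles lie in $\{t^q,t^{q^2},\ldots\}$ and which are killed by a power of $1-\kappa$.

The space of \emph{Hodge classes} $\Hdg(\uM)$ is the $E$-vector space of columns $x\in E\ls{1/\theta}^r$ which are killed by a power of $1-\tau$ and such that $x,\tau x,\tau^2x,\ldots$ all converge on the circle $|\theta|=|t|$.

We write $\Sel_1(\uM)$ and $\Hdg_1(\uM)$ for the subspaces fixed by $\kappa$ and by $\tau$. We pair $f\in\Sel(\uM)$ with $x\in\Hdg(\uM)$ by taking the coefficient $\langle f,x\rangle\in E$ of $\theta^{-1}$ in the expansion of $fx$ on that circle.
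\end{Definition}

Differential forms fixed by the Cartier operator are the logarithmic ones. So $\Sel(\uM)$, which consists of forms $f\,d\theta$ with coefficients in $\uM^\vee$, is a natural substitute for the motivic cohomology of $M^\vee(1)$. It is computed by linear algebra over $k$ (Lemma \ref{lem:selmer}). The space $\Hdg(\uM)$ only involves the place $\infty$ and accounts for trivial zeros. It vanishes when the real Betti realization $\uM_B^+$ does.

Let $\uM$ be simple, meaning that $k(\theta)^r$ has no $\tau$-stable subspace other than $0$ and itself. We consider the following assumptions:
\begin{enumerate}[label=$(\mathrm H_{\arabic*})$]
\item\label{H1} either $p\nmid r$, or $\End_{\overline K}(\uM)=\bF[t]$;
\item\label{H2} either $r<p$, or $d\neq 0$.
\end{enumerate}

\begin{MainTheorem}\label{thm:A}
Let $\uM$ be a simple non-effective $t$-motive over $K$ satisfying \ref{H1} and \ref{H2}. Then
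\[
\ord_{T=1}L(\uM,T)=\dim_k\Sel(\uM)+\dim_E\Hdg(\uM)-\rk\,\langle\cdot,\cdot\rangle .
\]
In particular, $L(\uM,1)=0$ if, and only if, $\Sel(\uM)\neq 0$ or $\Hdg(\uM)\neq 0$.
\end{MainTheorem}

For an effective $t$-motive the order is $\dim_k\Sel(\uM)$. Up to finitely many Euler factors, an $L$-series is the product of those of the simple constituents. Theorem \ref{thm:A} therefore gives the order of vanishing for \emph{every} $t$-motive of rank $r<p$.

When the pole of $\Phi$ is simple, the formula can be written in terms of the class module, as in \cite{GM}. Let $\uM_n$ be the $t$-motive $M\otimes\bF[\varepsilon]/(\varepsilon^n)$ with Frobenius $(1+\varepsilon)\tau$.

\begin{Corollary*}
Assume in addition that $a=1$ and $\Hdg(\uM)=0$. Then $L(\uM,1)\neq 0$ if, and only if, $\Cl(\uM)$ is finite. Moreover, $\ord_{T=1}L(\uM,T)=\rk\Cl(\uM_n)$ for all large $n$.
\end{Corollary*}

Our second result concerns the question of Gazda and Maurischat.

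\begin{MainTheorem}\label{thm:B}
Let $\uM$ be as in Theorem \ref{thm:A}, with $\End_K(\uM)=\bF[t]$. Put $s_1=\dim_k\Sel_1(\uM)$ and $h_1=\dim_E\Hdg_1(\uM)$. Then
\begin{align*}
\dim_E\ker\Reg(\uM)&=\max(s_1,h_1)-h_1,\\
\dim_E\coker\Reg(\uM)&=\max(s_1,h_1)-\rk\Cl(\uM).
\end{align*}
If $a=1$, the regulator is injective or surjective.
\end{MainTheorem}

The class module and the regulator are recalled in Subsection \ref{subsec:units}, in a form which does not require rigid analytic triviality.

\begin{Remark*}
We only treat the order of vanishing, and not the leading coefficient. The simple $t$-motives which violate \ref{H1} or \ref{H2} all have rank at least $p$, and we do not know whether the formula persists for them.
\end{Remark*}

By the trace formula, the order of vanishing counts \emph{analytic} eigenforms of $\kappa$. In Section \ref{sec:eigen} we show that the only obstruction to their rationality is a residue. In Section \ref{sec:indep} we show that the periods of extensions of $\bbone$ by $\uM_n$ are as algebraically independent as they can be. The regulator is then a generic point of an affine space of matrices, so no deformation inside that space can raise its rank. In Section \ref{sec:proofs} this forces the residue to vanish.

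Reading $t$-motivic periods as values of Mahler functions of $\theta$ is an idea of Denis \cite{denis}. Isolating the transcendental part of a logarithm in a few coordinates goes back to Anderson--Thakur \cite{AT}. Our computation of a unipotent radical follows the pattern of Papanikolas \cite{papanikolas}, Hardouin \cite{hardouin} and Chang--Papanikolas \cite{CP}. The use of algebraic independence to control a regulator comes from \cite{GM}.

\section{Tools and notations}\label{sec:tools}
In this section and the next, $\uM$ is an arbitrary $t$-motive over $K$.

\subsection{Notation}
A \emph{model} of $\uM$ is a finitely generated $\bF[t,\theta]$-submodule of $K[t]^r$ which spans it over $K$ and becomes $\tau$-stable once $j$ is inverted. The maximal model contains every model. By induction on $n$, the maximal model of $\uM_n$ is that of $\uM$ tensored with $\bF[\varepsilon]/(\varepsilon^n)$.

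We work up to isogeny, and set
\[
M=k[\theta]^r,\qquad N=M+\Phi M,\qquad \Lie=N/M .
\]
We identify $\Lie$ with the space of principal parts at $\theta=t$ of the elements of $N$, and write $\pol$ for the principal part at $\theta=t$. A subscript $E$ denotes extension of scalars from $k$ to $E$. We fix an integer $m\geq 1$ with $q^m\geq a$, and put $\Phi_{[m]}=\Phi\Phi^{(1)}\cdots\Phi^{(m-1)}$. This matrix has a pole of order at most $a$ at $\theta=t$.

All analytic functions are functions of $\theta$ over the valued field $E$. We fix $\rho\in q^{\mathbb Q}$ with $q^{1/q}<\rho<q$. If $y$ is holomorphic on the circle $|\theta|=R$, then $\Res_R(y)$ is the coefficient of $\theta^{-1}$ in its Laurent expansion there. When $R=\rho$, we write $y_-$ for the part of this expansion with negative exponents.

\subsection{Class module and regulator}\label{subsec:units}
Consider the $k$-vector spaces
\begin{gather*}
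\Ut=\{x\in k\ls{1/\theta}^r\mid x-\tau x\in N\},\qquad U=\Ut/M,\qquad \Lambda=\{x\in\Ut\mid \tau x=x\},\\
\Cl_k=k\ls{1/\theta}^r\big/\big(N+(1-\tau)k\ls{1/\theta}^r\big).
\end{gather*}

\begin{Lemma}\label{lem:units}
\begin{enumerate}[label=$(\arabic*)$]
\item The spaces $U$ and $\Cl_k$ have finite dimension, and $\dim U-\dim\Cl_k=\dim\Lie$. The formation of $\Ut$, $U$, $\Lambda$ and $\Cl_k$ commutes with replacing $k$ by $E$.
\item We have $\Ut\subset k\cdot\KI\langle t\rangle^r$, where $\KI\langle t\rangle=\bF[t]\ls{1/\theta}$ is the Tate algebra.
\item Every $x\in\Ut_E$ converges for $q<|\theta|<\infty$ and continues meromorphically to $|\theta|\geq\rho$. Its only possible finite pole there is $\theta=t$, and $\pol(x)\in\Lie_E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathcal N=\theta^{-h}k\ps{1/\theta}^r$ with $h$ large. Then $\mathcal N\cap N=0$, and $\tau$ strictly increases the order at $\infty$ on $\mathcal N$. So $1-\tau$ is bijective on $\mathcal N$, and $U$ and $\Cl_k$ are the kernel and cokernel of the map of finite dimensional spaces
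\begin{equation}\label{eq:nucleus}
1-\tau:\ k\ls{1/\theta}^r/(M+\mathcal N)\longrightarrow k\ls{1/\theta}^r/(N+\mathcal N).
\end{equation}
This gives (1). An element of $\Ut$ is the sum of a Laurent polynomial and of a series $\sum_{i\geq0}\tau^iz$, where $z\in\mathcal N$ has entries in $k[\theta^{\pm1},j^{-1}]$. This gives (2). For the sup norm on a large circle of radius $R$, we have $\|\tau z\|\leq\|\Phi\|R^{-(q-1)h}\|z\|$ on $\mathcal N$, so the series converges near $\infty$. The equation $x=e+\Phi x^{(1)}$, with $e\in N$, continues $x$ from radius $R$ to radius $R^{1/q}$, and (3) follows by iteration.
\end{proof}

The same reduction to \eqref{eq:nucleus} applies to the complex $G_{\uM}$ of \cite{gazda2}, recalled in \cite[\S 2.3]{GM}. Hence $U$ and $\Cl_k$ are the cohomology spaces of $G_{\uM}\otimes k$. We write $\Cl(\uM)=\operatorname H^1(G_{\uM})$, so that $\rk\Cl(\uM)=\dim\Cl_k$, and we let
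\[
\Reg(\uM):\ U_E/\Lambda_E\longrightarrow\Lie_E/\pol(\Lambda_E)
\]
be the map induced by $\pol$. When $\uM$ is rigid analytically trivial, these are the class module and the $E$-linearized Hodge--Pink regulator of \cite[\S 4]{gazda2}. In that case $\Lambda=\uM_B^+\otimes k$, and $U/\Lambda$ is the integral $t$-motivic cohomology tensored with $k$.

\subsection{The trace formula}
Let $B$ be the Banach space of columns $\sum_{i\geq1}x_i\theta^{-i}$ with $x_i\in E^r$ and $|x_i|\rho^{-i}\to0$. The map $x\mapsto x^{(1)}$ is compact on $B$, and so is
\[
u:B\longrightarrow B,\qquad x\longmapsto(\tau x)_- .
\]
The dual $B^\vee$ is the space of rows $f=\sum_{i\geq0}f_i\theta^i$ with $|f_i|\rho^i$ bounded, through $\langle f,x\rangle=\sum_i f_ix_{i+1}$. The transpose of $u$ is $\kappa$.

\begin{Proposition}\label{prop:trace}
We have $L(\uM,T)=\det(1-Tu\mid B)$.
\end{Proposition}

\begin{proof}
For a matrix $\Phi\in\Mat_r(k[\theta])$, Anderson's trace formula \cite{anderson}, \cite[\S 8.3]{BP} states that the Euler product equals the determinant of $1-T\tau$ on $k\ls{1/\theta}^r/(M+\mathcal N)$. This is $\det(1-Tu)$, because $u$ is strictly triangular on the monomials of high order. Our matrix $\Phi$ is the limit of its Taylor polynomials, uniformly on $|\theta|\leq\rho$. Each coefficient of the Euler product is continuous in $\Phi$, and so is each coefficient of the Fredholm determinant \cite[Prop.~8]{serre}.
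\end{proof}

Let $\cK\subset B$ and $\cE\subset B^\vee$ be the generalized eigenspaces of $u$ and $\kappa$ for the eigenvalue $1$. By Riesz theory \cite[Prop.~12]{serre}, they are in perfect duality and
\begin{equation}\label{eq:order}
\dim\cK=\dim\cE=\ord_{T=1}L(\uM,T).
\end{equation}
We denote by $\eta$ the nilpotent operator $u^{-1}-1$ on $\cK$, as well as its transpose on $\cE$. We write $\cK_n$ and $\cE_n$ for the kernels of $\eta^n$. Note that $\Sel(\uM)_E\subset\cE$.

\begin{Lemma}\label{lem:kernel}
The map $x\mapsto x_-$ identifies the kernel of $\pol:U_E\to\Lie_E$ with $\cK_1$.
\end{Lemma}

\begin{proof}
If $\pol(x)=0$, then $x\in M_E\oplus B$. The elements of $N_E$ are holomorphic on $|\theta|\leq\rho$, so $x_-=u(x_-)$. Conversely, let $x\in B$ be fixed by $u$. On $|\theta|\geq\rho$ we can write $x-\tau x=e+y$ with $e\in N_E$ and $y\in B$. Then $y=(x-\tau x)_-=0$, so $x\in\Ut_E$.
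\end{proof}

\section{Eigenforms of the Cartier operator}\label{sec:eigen}
\subsection{A criterion for rationality}
We use the following consequences of the identity $\psi(gh^{(1)})=\psi(g)h$. If $g$ is meromorphic on $|\theta|<R$, then $\psi(g)$ is meromorphic on $|\theta|<R^q$. Its principal part at a point $c^q$ is the image under $\psi$ of the principal part of $g$ at $c$. Finally, writing $j^{-l}=j^{q^m-l}/(\theta^{q^m}-t^{q^m})$, we find
\begin{equation}\label{eq:psi}
\psi^m(j^{-1})=(\theta-t^{q^m})^{-1},\qquad \psi^m(j^{-l})=0\quad\text{for }2\leq l\leq q^m .
\end{equation}

\begin{Lemma}\label{lem:continuation}
Every $f\in\cE$ is meromorphic on the affine line, with poles in $\{t^q,t^{q^2},\ldots\}$. Its pole at $t^{q^m}$ is at most simple. If $\res(f)$ denotes the residue at that point, then
\begin{equation}\label{eq:res}
\res(\kappa^mf)=\Res_{\theta=t}(f\Phi_{[m]}).
\end{equation}
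\end{Lemma}

\begin{proof}
The operator $\kappa$ is bijective on $\cE$. The elements of $\cE$ are holomorphic on $|\theta|<\rho$, hence on $|\theta|<\rho^q$, and in particular at $t$. Iterating gives the first assertion. The others follow from \eqref{eq:psi} and from $\kappa^mf=\psi^m(f\Phi_{[m]})$.
\end{proof}

\begin{Proposition}\label{prop:rational}
A $\kappa$-stable subspace $\cE'\subset\cE$ on which $\res$ vanishes is contained in $\Sel(\uM)_E$.
\end{Proposition}

\begin{proof}
No element of $\cE'$ has a pole at $t^{q^m}$. Since $\cE'=\kappa\cE'$, none has a pole at $t^{q^i}$ for $i\geq m$. Let $\nu(R)$ be the maximum of the sup norms on $|\theta|=R$ of a fixed basis of $\cE'$. The norm of $\psi(g)$ on the circle of radius $R^q$ is at most that of $g$ on the circle of radius $R\geq1$. Using $\cE'=\kappa\cE'$ again, we get $\nu(R^q)\leq R^c\nu(R)$ for a constant $c$ and all large $R$. So $\nu$ grows polynomially along a sequence of radii $R^{q^i}$, and the elements of $\cE'$ are rational functions. The space of rational rows with poles in $\{t^q,t^{q^2},\ldots\}$ is defined over $k$, and so is $\kappa$. The result follows.
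\end{proof}

If $\uM$ is effective, then $\res=0$ by \eqref{eq:res}, and we recover $\cE=\Sel(\uM)_E$.

\subsection{Relation with the regulator and the class module}
\begin{Lemma}\label{lem:reciprocity}
If $f\in\cE_1$ and $x\in\Ut_E$, then $\Res_{\theta=t}(fx)=0$.
\end{Lemma}

\begin{proof}
The function $f\cdot(x-\tau x)$ is holomorphic on $|\theta|\leq\rho$. Therefore
\[
\Res_\rho(fx)=\Res_\rho(f\Phi x^{(1)})=\Res_{\rho^q}(\psi(f\Phi)x)=\Res_{\rho^q}(fx).
\]
The only possible pole of $fx$ between the two circles is $\theta=t$.
\end{proof}

\begin{Lemma}\label{lem:selmer}
\begin{enumerate}[label=$(\arabic*)$]
\item The elements of $\Sel(\uM)$ have degree at most $\deg_\theta(\Phi)/(q-1)-1$. Their poles have order at most $a$ and lie among the $t^{q^i}$ with $1\leq i<m$.
\item We have $\rk\Cl(\uM)\leq\dim\Sel_1(\uM)$, with equality if $a\leq1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The space $\Sel(\uM)$ has finite dimension and equals its image under $\kappa$. The operator $\psi$ does not increase the order of a pole, and $\deg\psi(g)\leq(\deg g-q+1)/q$. This gives the two bounds. The matrix $\Phi$ is invertible at $t^{q^i}$ for $i\geq1$. So if $\res(f)\neq0$, then $\kappa^if$ has a pole at $t^{q^{m+i}}$ for every $i$, which is impossible in a finite dimensional space of rational functions. Thus there is no pole at $t^{q^m}$, and hence none beyond. This proves (1).

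The linear forms on the source of \eqref{eq:nucleus} are given by polynomial rows $f$, through the residue at $\infty$. Such a form factors through $\Cl_k$ exactly when $f\Phi$ is polynomial and $\kappa f=f$. This embeds $\Cl_k^\vee$ in $\Sel_1(\uM)$. If $a\leq1$ we may take $m=1$. Then each $f\in\Sel_1(\uM)$ is polynomial by (1), and so is $f\Phi$ by \eqref{eq:res}.
\end{proof}

\section{Algebraic independence of periods of extensions}\label{sec:indep}
From now on, $\uM$ is simple and non-effective, and satisfies \ref{H1} and \ref{H2}. Let $D=\End_K(\uM)\otimes k$. Endomorphisms preserve the maximal model, so the division algebra $D$ acts on $M$ by polynomial matrices. Since $k(\theta)^r$ is a vector space over $D\otimes_kk(\theta)$, the dimension of $D$ divides $r$. By \ref{H1}, $D$ is thus a separable $k$-algebra.

Fix $n\geq1$. A subscript $n$ on $M,\Ut,U,\Lambda,\Lie$ refers to $\uM_n$. We set
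\[
X=\Ut_n/(M_n+\Lambda_n),\qquad F=M/(\theta-t^{q^m})M,\qquad F_n=F\otimes k[\varepsilon]/(\varepsilon^n).
\]
Both $X$ and $F_n$ are modules over $D_n=D[\varepsilon]/(\varepsilon^n)$. Every $D_n$-linear map $X\to F_n$ has the form
\begin{equation}\label{eq:cofree}
x\longmapsto\sum_{i=0}^{n-1}\lambda(\varepsilon^{n-1-i}x)\,\varepsilon^i
\end{equation}
for a unique $D$-linear map $\lambda:X\to F$. Hence $\Hom_{D_n}(X,F_n)$ has dimension $r\dim_DX$.

By Lemma \ref{lem:units}, evaluation at $\theta=t^{q^m}$ defines a $D_n$-linear map $\ev:\Ut_n\to F_{n,E}$. Let $k_0\subset E$ be the field generated over $k$ by the coordinates of $\ev(\Lambda_n)$. This section is devoted to the following result.

\begin{Theorem}\label{thm:generic}
The coordinates of $\ev(\Ut_n)$ generate a field of transcendence degree at least $r\dim_DX$ over $k_0$.
\end{Theorem}

\subsection{Rational solutions}
Let $C=\bF\ls{t}$. A \emph{$\tau$-module over $C(\theta)$} is a finite dimensional space with a map which is semilinear for $\theta\mapsto\theta^q$ and has an invertible matrix. Let $P$ and $P_n$ be the $\tau$-modules defined by $\uM$ and $\uM_n$.

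\begin{Lemma}\label{lem:poles}
Let $y$ be an element of $P_n$ or of $P\otimes P^\vee$. If the finite poles of $y-\tau y$ lie in $\overline\bF\cup\{t\}$, then those of $y$ lie in $\overline\bF$. In particular, the entries of $y$ belong to $C\otimes_kk(\theta)$.
\end{Lemma}

\begin{proof}
At a point $c\notin\overline\bF\cup\{t\}$ the matrix of $\tau$ is regular and invertible. So $y$ has a pole at $c$ if and only if it has one at $c^q$. Let $c\notin\overline\bF$ be a pole. One of the sequences $(c^{q^i})_{i\geq0}$ and $(c^{q^i})_{i<0}$ avoids $t$, and it provides infinitely many poles. This is absurd.
\end{proof}

\begin{Lemma}\label{lem:scalars}
The $\tau$-module $P$ is semisimple, with $\End(P)=D\otimes C$. The map $X\otimes C\to\Ext^1(\bbone,P_n)=P_n/(1-\tau)P_n$ induced by $1-\tau$ is injective.
\end{Lemma}

\begin{proof}
The formula for $\End(P)$ follows from Lemma \ref{lem:poles}, on expanding along a basis of $C$ over $k$. The space $k(\theta)^r$ is a simple module over the $k$-algebra $k(\theta)\{\tau\}$, with separable commutant $D$. Hence $C\otimes_kk(\theta)^r$ is a semisimple module \cite[\S 12]{bourbaki}. A $\tau$-stable subspace of $P$ is spanned by its intersection with this module, so it has a $\tau$-stable complement.

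For the injectivity, Lemma \ref{lem:poles} reduces us in the same way to an equation $x-\tau x=y-\tau y$, where $x\in\Ut_n$ and $y$ has entries in $k\cdot K[t]$. After scaling by an element of $\bF[t]$, adjoining $y$ to the maximal model of $\uM_n$ yields another model. So $y\in M_n$, and $x-y\in\Lambda_n$.
\end{proof}

\subsection{The difference Galois group}
Let $\bL=\KI^s\ls{t}$, where $\tau$ raises coefficients to the $q$th power. Its fixed field is $C$. It contains $C(\theta)$ and, by Lemma \ref{lem:units}, the entries of $\Ut_n$. The matrix of a $t$-motive is invertible over $K\ps{t}$, so by Lang's theorem every $t$-motive has a fundamental matrix over $\bL$.

We use the following facts from Picard--Vessiot theory, for which we refer to \cite{mishiba} and to the appendix of \cite{GM}. The $\tau$-modules trivialized by $\bL$ form a Tannakian category over $C$, with fibre functor $Q\mapsto(Q\otimes\bL)^{\tau=1}$. The spectrum of the ring generated over $C(\theta)$ by a fundamental matrix of $Q$ and its inverse is a torsor under the Galois group of $Q$. So the dimension of this group is the transcendence degree of that ring. The $p$-basis $\{t,\theta\}$ of $C(\theta)$ stays $p$-independent in $\bL$, because $\partial_t$ and $\partial_\theta$ extend to $\bL$. Hence $\bL/C(\theta)$ is separable, and all these groups are smooth.

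We extend scalars of groups and representations to an algebraic closure $\Cb$. Let $G$ be the Galois group of $P_n$, and let $V$ and $V_n$ be the representations attached to $P$ and $P_n$. By Lemma \ref{lem:scalars} and the separability of $D$, the representation $V$ is semisimple with commutant $D\otimes\Cb$. It is a free module over this algebra, as one sees after comparison with $M$ over $\bL$. In particular, the dimension of each simple summand of $V$ divides $r$.

Let $J_l$ be the representation attached to the $\tau$-module $C(\theta)[\varepsilon]/(\varepsilon^l)$ with matrix $1+\varepsilon$. This module has a fundamental matrix over $\overline\bF$, so its group is finite. As $V_n=V\otimes J_n$, the restriction of $V_n$ to $G^0$ is $V^{\oplus n}$. It is faithful and semisimple, so $G^0$ is reductive.

The next lemma records how the pole of $\Phi$ constrains $G$. The element $g$ in its proof is a variant of Pink's Hodge cocharacter (see \cite{HJ}).

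\begin{Lemma}\label{lem:hodge}
Let $S$ and $S'$ be simple constituents of the restriction of $V$ to $G^0$.
\begin{enumerate}[label=$(\arabic*)$]
\item The representation $S$ is not trivial. The Frobenius twists $S^{(p^i)}$ and $S'^{(p^l)}$ are not isomorphic when $i\neq l$.
\item If $d\neq0$, the central torus of $G^0$ has no nonzero fixed vector in $V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $C\ls{z}$, with $z$-adic valuation ring $\cO\supset\Cb$. For $i\in\mathbb Z$, embed $C(\theta)$ in $\Omega$ by $\theta\mapsto(t+z)^{q^i}$. A $\tau$-module $Q$ gives $\Omega$-vector spaces $Q[i]$, and $\tau$ gives isomorphisms $Q[i+1]\to Q[i]$. A given nonzero element of $C(\theta)$ maps to a unit of $\cO$ for almost all $i$. So, for $|i|$ large, the $\cO$-lattice in $Q[i]$ spanned by a basis of $Q$ is independent of the basis, is compatible with $\tau$, and is compatible with any given exact sequence. Transporting these lattices to $Q[0]$ from $i\ll0$ and from $i\gg0$, we obtain two fibre functors $\mathcal L^-$ and $\mathcal L^+$ over $\cO$. For $P$ they are $\cO^r$ and $\Phi(t+z)\cO^r$.

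Since $G$ is smooth and $\cO$ is strictly henselian, both functors are isomorphic to the standard one. Hence there is $g\in G(\Omega)$ such that the pair $(\mathcal L^-P,\mathcal L^+P)$ is isomorphic to $(V\otimes\cO,\,g(V\otimes\cO))$, compatibly with $D$. Multiplying $g$ on the right by an element of $G(\Cb)$, we may assume that $g\in G^0(\Omega)$.

The lattices $k\ps{j}^r$ and $\Phi k\ps{j}^r$ are free over the noncommutative discrete valuation ring $D\ps{j}$, so they admit adapted bases over it. Therefore, on each $G$-summand $V'\neq0$ of $V$, the elementary divisors of $g$ are those of $\Phi$, with multiplicities scaled by $\dim V'/r$. In particular, $g$ has a pole of order exactly $a$ on $V'$, and its determinant there has valuation $d\dim V'/r$.

For a representation $S$ of $G^0$, let $\mu(S)$ be the largest order of pole of $\gamma g\gamma^{-1}$ on $S$, for $\gamma\in G(\Cb)$. We have $\mu(\bbone)=0$ and $\mu(S^{(p^i)})=p^i\mu(S)$. If $S$ is a simple constituent of a $G$-simple summand $V'$, then $V'$ is a direct sum of the conjugates of $S$. So $\mu(S)=a>0$, which proves (1).

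If $d\neq0$, the character $\det V'$ is not trivial on $G^0$, hence not on its central torus. The fixed space of this torus in $V'$ is $G$-stable and proper, so it is zero.
\end{proof}

\begin{Lemma}\label{lem:nonsplit}
Let $S$ be a $G$-simple summand of $V$, and let $l\leq n$. Every $G$-morphism from $S\otimes J_l$ to a simple representation vanishes on $S\otimes\varepsilon J_l$.
\end{Lemma}

\begin{proof}
Otherwise, let $i\geq1$ be maximal such that the morphism is nonzero on $S\otimes\varepsilon^iJ_l$. It then splits the extension $S\otimes\varepsilon^{i-1}J_l/\varepsilon^{i+1}J_l\cong S\otimes J_2$. We show that this extension does not split.

Suppose that $p\nmid r$. Then $p\nmid\dim S$, so $\bbone$ is a direct summand of $S\otimes S^\vee$, and a splitting of $S\otimes J_2$ would split $J_2$. But $y^{(1)}-y=1$ has no solution in $C(\theta)$, by comparison of degrees.

Suppose that $\End_{\overline K}(\uM)=\bF[t]$. Then $S=V$, and a splitting provides $y\in\Mat_r(C(\theta))$ with $\Phi y^{(1)}\Phi^{-1}-y=1$. By Lemma \ref{lem:poles} we may take $y\in\Mat_r(k(\theta))$. Let $c\in\overline\bF\subset\overline K$ satisfy $c^q-c=1$. Then $y-c$ belongs to $\End_{\overline K}(\uM)\otimes k=k$, which is absurd since $c\notin k(\theta)$.
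\end{proof}

\subsection{The unipotent radical}
Let $x_1,\ldots,x_s\in\Ut_n$ lift a basis of $X$. They define an extension of $\bbone^{s}$ by $P_n$, whose off-diagonal block has columns $x_i-\tau x_i$. If $\Upsilon$ is a fundamental matrix of $P_n$, this extension has the fundamental matrix
\[
\begin{pmatrix}\Upsilon& x_1\ \cdots\ x_s\\ 0&1\end{pmatrix}.
\]
Let $\cG$ be its Galois group, and let $W$ be the reduced kernel of the surjection $\cG\to G$. Then
\begin{equation}\label{eq:dimW}
\dim W=\trdeg_{C(\theta)(\Upsilon)}C(\theta)(\Upsilon,x_1,\ldots,x_s).
\end{equation}
Put $\overline X=X\otimes\Cb$. By Lemma \ref{lem:scalars}, it embeds $D_n$-linearly in $\operatorname H^1(\cG,V_n)$. The group $W$ acts trivially on $V_n$, so the restriction of a cocycle to $W$ only depends on its class. This realizes $W$ as a $G$-stable closed subgroup of the vector group
\[
H=\Hom_{D_n\otimes\Cb}(\overline X,V_n).
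\]
As in \eqref{eq:cofree}, the dimension of $H$ is $r\dim_DX$.

\begin{Proposition}\label{prop:kummer}
We have $W=H$.
\end{Proposition}

\begin{proof}
\emph{Step 1: $W$ is a linear subspace of $H$.} A closed subgroup of a vector group is defined by additive polynomials. Those vanishing on $W$ form a $G^0$-submodule of $\bigoplus_{i\geq0}(H^\vee)^{(p^i)}$. By Lemma \ref{lem:hodge}(1), two distinct summands have no common constituent, so this submodule is graded. A homogeneous additive polynomial is a power of a linear form, and $W$ is reduced. So $W$ is defined by linear forms.

\emph{Step 2: an element $x\in\overline X$ killed by $W$ is zero.} Let $0\to V_n\to V_x\to\bbone\to0$ be the corresponding extension of representations of $\cG$. The group $W$ acts trivially on $V_x$. The smooth connected group $\cG^0/W$ maps onto $G^0$ with finite kernel, so it is reductive. We claim that the extension splits over it.

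If $d\neq0$, then by Lemma \ref{lem:hodge}(2) the fixed space of the central torus in $V_x$ is a line, and it provides the splitting. If $r<p$, then $V_n$ is a direct sum of simple $G^0$-modules of dimension at most $r$. The pushout of $V_x$ to each of them has dimension at most $p$. It splits by Jantzen's theorem \cite{jantzen}: a representation of dimension at most $p$ of a connected reductive group is semisimple.

By Lemma \ref{lem:hodge}(1), $V_n$ has no nonzero $G^0$-fixed vector. So the splitting is unique, and is therefore $\cG$-equivariant. Thus $x=0$.

\emph{Step 3: conclusion.} Let $A=D\otimes\Cb$. By the Jordan decomposition of $\varepsilon$ over the semisimple algebra $A$, the module $\overline X$ is a direct sum of modules $Ae_i[\varepsilon]/(\varepsilon^{l_i})$, where the $e_i$ are primitive idempotents. Hence $H\cong\bigoplus_ie_iV\otimes J_{l_i}$. Restriction to $X_0=\ker(\varepsilon\mid\overline X)$ identifies $H/\varepsilon H$ with $\Hom_A(X_0,V)$.

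Suppose that $W\neq H$. By Step 1, some nonzero $G$-morphism from $H$ to a simple summand of $V$ kills $W$. By Lemma \ref{lem:nonsplit}, it factors through $\Hom_A(X_0,V)$. Since $\End_G(V)=A$, every $G$-morphism $\Hom_A(X_0,V)\to V$ is the evaluation at an element of $X_0$. This contradicts Step 2.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}
We pass from functions to values with the positive characteristic version of Nishioka's theorem \cite{fernandes}. We state it in the case that we need.

\begin{Theorem*}[Fernandes]
Let $y_1,\ldots,y_l\in k\ps{z}$ converge near $0$ over $E$, and assume that their column $y$ satisfies $y(z^q)=\Theta(z)y(z)$ with $\Theta\in\GL_l(k(z))$. Let $\alpha\in k$, with $0<|\alpha|<1$, be a point of convergence such that no $\alpha^{q^i}$, $i\geq0$, is a pole of $\Theta$ or of $\Theta^{-1}$. Then
\[
\trdeg_k k(y_1(\alpha),\ldots,y_l(\alpha))=\trdeg_{k(z)}k(z)(y_1,\ldots,y_l).
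\]
\end{Theorem*}

Take $z=1/\theta$ and $\alpha=t^{-q^m}$. The entries of finitely many elements of $\Ut_n$, together with the constant $1$, satisfy such a system once they are all multiplied by a large power of $z$. The condition on $\alpha$ holds because $\Phi$ is regular and invertible at $t^{q^i}$ for $i\geq1$.

We apply the theorem first to a basis of $\Lambda_n$, and then to this basis together with $x_1,\ldots,x_s$. By subtraction, the transcendence degree in Theorem \ref{thm:generic} is that of the entries of $x_1,\ldots,x_s$ over $k(\theta)(\Lambda_n)$. This field is contained in $C(\theta)(\Upsilon)$. By \eqref{eq:dimW} and Proposition \ref{prop:kummer}, the transcendence degree is at least $\dim H=r\dim_DX$. \qed

\section{Order of vanishing and rank of the regulator}\label{sec:proofs}
\subsection{Deforming the regulator}
We first place the Hodge classes inside $\cK$. The operator $\tau$ is bijective on $\Hdg(\uM)$. Writing a Hodge class as $\Phi y^{(1)}$ with $y\in\Hdg(\uM)$, we see that it is holomorphic on $\rho\leq|\theta|<\infty$. The map $x\mapsto x_-$ then sends $\Hdg(\uM)$ to $\cK$, and intertwines $\tau$ and $u$. It is injective. Otherwise $\tau$ would fix a nonzero polynomial vector, and the simple $t$-motive $\uM$ would be isogenous to $\bbone$, which is effective. We thus regard $\Hdg(\uM)$ as a subspace of $\cK$. The pairing of the introduction is the restriction of the duality between $\cE$ and $\cK$.

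The semisimple algebra $D_E$ acts on $B=(M_E\oplus B)/M_E$. It commutes with $u$ and preserves $\Hdg(\uM)$. Its transpose action on $\cE$ is right multiplication. The map $\res:\cE\to F_E^\vee$ is equivariant, because the pole at $t^{q^m}$ is simple.

\begin{Proposition}\label{prop:key}
Let $n\geq1$, $f\in\cE_n$ and $x\in\cK_n$. For every $D_E$-linear map $\lambda:\cK\to F_E$ vanishing on $\Hdg(\uM)$, we have
\begin{equation}\label{eq:key}
\sum_{i=0}^{n-1}\res(\eta^if)\cdot\lambda(\eta^{n-1-i}x)=0 .
\end{equation}
\end{Proposition}

\begin{proof}
In this proof, $\tau$ denotes the Frobenius of $\uM_n$. For $y\in\Ut_n$ and for a constant column $v\in F_n$, put
\[
\alpha(y)=\pol(y-\tau^my),\qquad\beta(v)=\pol(\tau^mv).
\]
These are $k$-linear maps to $\Lie_n$, since $y-\tau^my=\sum_{i<m}\tau^i(y-\tau y)$ is rational over $k$. At $\theta=t$, the function $y^{(m)}-\ev(y)$ vanishes to order at least $q^m\geq a$. Hence
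\[
\pol=\alpha+\beta\circ\ev .
\]

Consider the affine space over $k_0$ of $D_n$-linear maps $\Ut_n\to F_n$ which agree with $\ev$ on $M_n+\Lambda_n$. Its direction is $\Hom_{D_n}(X,F_n)$, of dimension $r\dim_DX$. By Theorem \ref{thm:generic}, the $E$-point $\ev$ lies over its generic point. So, for every $\delta\in\Hom_{D_n}(X,F_n)_E$ and every $c\in E$, the map $\pol+c\beta\delta:U_{n,E}\to\Lie_{n,E}$ has rank at most that of $\pol$. As in Flanders \cite{flanders}, we deduce
\begin{equation}\label{eq:flanders}
\beta\delta(\ker\pol)\subset\operatorname{im}\pol .
\end{equation}
Indeed, let $\pol(y_1),\ldots,\pol(y_l)$ be a basis of the image, and suppose that $y\in\ker\pol$ violates \eqref{eq:flanders}. For small $c\neq0$, the images of $y_1,\ldots,y_l,y/c$ under $\pol+c\beta\delta$ are then linearly independent, a contradiction.

Now set
\[
\mathbf x=\sum_{i=0}^{n-1}(\eta^{n-1-i}x)\varepsilon^i,\qquad\mathbf f=\sum_{i=0}^{n-1}(\eta^{n-1-i}f)\varepsilon^i .
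\]
The map $x\mapsto\mathbf x$ identifies $\cK_n$ with the fixed space of $(1+\varepsilon)u$, and turns $\eta$ into $\varepsilon$. By Lemma \ref{lem:kernel} for $\uM_n$, it identifies $\cK_n$ with $\ker\pol\subset U_{n,E}$. We pair rows and columns for $\uM_n$ by taking the coefficient of $\varepsilon^{n-1}$ in their product. The Cartier operator of $\uM_n$ is then $(1+\varepsilon)\kappa$, and it fixes $\mathbf f$. By \eqref{eq:res}, \eqref{eq:flanders} and Lemma \ref{lem:reciprocity}, all for $\uM_n$, we obtain
\begin{equation}\label{eq:vanish}
\res(\mathbf f)\cdot\delta(\mathbf x)=\Res_{\theta=t}\big(\mathbf f\cdot\beta\delta(\mathbf x)\big)=0 .
\end{equation}

It remains to choose $\delta$. If an element of $\Lambda_{n,E}$ has no pole at $t$, then its coefficients in $\varepsilon$ belong to $\Hdg(\uM)$. So the kernel of $\cK_n\to X_E$ is contained in $\Hdg(\uM)$, and $\lambda$ factors through the image of $\cK_n$ in $X_E$. Extend it to a $D_E$-linear map on $X_E$, and define $\delta$ by \eqref{eq:cofree}. Then \eqref{eq:vanish} becomes \eqref{eq:key}.
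\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We prove the following more precise statement.

\begin{Theorem}\label{thm:algebraization}
Every element of $\cE$ which is orthogonal to $\Hdg(\uM)$ belongs to $\Sel(\uM)_E$.
\end{Theorem}

\begin{proof}
By the Jordan decomposition of $\eta$ over $D_E$, the space $\cK$ is a direct sum of blocks
\[
\cK'=S\oplus\eta S\oplus\cdots\oplus\eta^{n-1}S,
\]
where $S$ is a simple $D_E$-module, $\eta^nS=0$, and $n$ depends on the block. Let $\cE'\subset\cE$ be the dual block. The only $D_E[\eta]$-submodules of $\cK'$ are the $\eta^i\cK'$. So $\Hdg(\uM)\cap\cK'=\eta^b\cK'$ for some $0\leq b\leq n$, and the orthogonal of this space in $\cE'$ is $\eta^{n-b}\cE'$. The orthogonal of $\Hdg(\uM)$ is contained in the sum of the spaces $\eta^{n-b}\cE'$ over all blocks. By Proposition \ref{prop:rational}, it suffices to show that $\res$ vanishes on each of them. We may assume that $b\geq1$.

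The module $\cK'/\eta^b\cK'$ embeds in $\cK/\Hdg(\uM)$. Hence any $D_E$-linear map $\eta^{b-1}S\to F_E$ extends to a $D_E$-linear map $\lambda$ on $\cK$ which vanishes on $\Hdg(\uM)$ and on $\eta^iS$ for $i\neq b-1$. For $f\in\cE'$ and $x\in S$, the relation \eqref{eq:key} reduces to
\[
\res(\eta^{n-b}f)\cdot\lambda(\eta^{b-1}x)=0 .
\]
So $\res(\eta^{n-b}f)$ kills the $S$-isotypic component of $F_E$. It kills the other components too, because $\res$ is equivariant and $\cE'$ is dual to an $S$-isotypic module.
\end{proof}

By Theorem \ref{thm:algebraization}, the kernel of the pairing in $\Sel(\uM)_E$ is the whole orthogonal of $\Hdg(\uM)$ in $\cE$. Therefore
\[
\dim\Sel(\uM)-\rk\,\langle\cdot,\cdot\rangle=\dim\cE-\dim\Hdg(\uM),
\]
and Theorem \ref{thm:A} follows from \eqref{eq:order}. \qed

For the corollary, note that $f\mapsto\mathbf f$ identifies the kernel of $(1-\kappa)^n$ in $\Sel(\uM)$ with $\Sel_1(\uM_n)$. When $a=1$, the dimension of the latter space is $\rk\Cl(\uM_n)$, by Lemma \ref{lem:selmer}. The two assertions follow by taking $n=1$ and $n$ large.

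\subsection{Proof of Theorem \ref{thm:B}}
Let $c=\dim\cK_1=\dim\cE_1$, so that $c\geq\max(s_1,h_1)$. Here $D=k$. Proposition \ref{prop:key} with $n=1$ shows that either $\cK_1\subset\Hdg(\uM)$, or $\res$ vanishes on $\cE_1$. In the first case $c=h_1$. In the second case $c=s_1$, by Proposition \ref{prop:rational}. Hence $c=\max(s_1,h_1)$.

By Lemma \ref{lem:kernel}, the kernel of $\pol:U_E\to\Lie_E$ has dimension $c$. It meets $\Lambda_E$ in $\Hdg_1(\uM)$, so the kernel of $\Reg(\uM)$ has dimension $c-h_1$. The cokernel of $\Reg(\uM)$ is that of $\pol$, which has dimension $c-\rk\Cl(\uM)$ by Lemma \ref{lem:units}. If $a=1$, then $\rk\Cl(\uM)=s_1$, and one of these two dimensions is zero. \qed

\subsection{Two examples}
\begin{Example}\label{ex:vanishing}
Zeros do occur in the critical strip. Let $p$ be odd and
\[
\Phi=\begin{pmatrix}\theta^{q-1}&1\\ \theta^{q-1}j^{-1}-1&j^{-1}\end{pmatrix}.
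\]
This matrix has determinant $1$ and lies in $\GL_2(K\ps{1/t})$. So it defines a non-effective $t$-motive, pure of weight $0$ and with everywhere good reduction. Constituents of rank one would have constant Frobenius eigenvalues, whereas the trace at $\theta=0$ is $-1/t$. Hence $\uM$ is simple. By Lemma \ref{lem:selmer}, $\Sel(\uM)$ consists of constant rows, and one finds that it is spanned by $(1,0)$. In particular $L(\uM,1)=0$.
\end{Example}

\begin{Example}
Let $p\geq5$, and let $\varphi$ be a Drinfeld module of rank $2$ over $K$ without complex multiplication over $\overline K$. Let $\uM$ be the trace-zero part of $\uM(\varphi)\otimes\uM(\varphi)^\vee$. It is simple by Pink's open image theorem \cite{pink}, and we have $r=3$, $a=1$ and $\dim\Lie=1$. We claim that
\[
L(\uM,1)\neq0\quad\Longleftrightarrow\quad\Cl(\uM)\text{ is finite}.
\]
By Theorem \ref{thm:A} and Lemma \ref{lem:selmer}, it suffices to show that $\Hdg_1(\uM)=0$ when $\Cl(\uM)$ is finite. In that case $\dim\Lambda\leq\dim U=1$, so a nonzero Hodge class would be proportional to an element of $\Lambda$. This element would be a non-scalar endomorphism of the rational Hodge--Pink structure of $\varphi$. Since the Hodge--Pink realization is fully faithful \cite{HJ}, $\varphi$ would have complex multiplication.
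\end{Example}

\end{document}
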